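\documentclass[11pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate,1]{wide,labelindent=0pt,label={\upshape(\roman*)}}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rP}{\mathrm{P}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}

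\begin{document}

\title{Intermittency thresholds for the parabolic Anderson model\\ in a Poisson field of moving catalysts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the parabolic Anderson model
\[
\partial_t u(t,x)=\kappa\Delta u(t,x)+\gamma\,\xi(t,x)\,u(t,x)
\]
on $\Z^d$, where $\xi$ counts the particles of a stationary Poisson system of independent random walks. In the regime where the moment Lyapunov exponents are finite, G\"artner and den Hollander conjectured that the model is intermittent for every $\kappa$ when $d=3$, and that for $d\ge4$ the exponents merge one after the other at finite thresholds $\kappa_2<\kappa_3<\cdots$. We prove this for $d=3$ and for all $d\ge5$. We disprove it for $d=4$, where the model is intermittent for every $\kappa$. The reason is that in dimension four the catalysts drive the effective diffusivity of the reactant to zero.
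\end{abstract}

\tableofcontents

\section{Introduction}

Two lines of research on the parabolic Anderson model meet in this article. The first concerns noises which are white in time. The moments of the solution are then exponential functionals of independent copies, or replicas, of the underlying diffusion \cite{CM}. Baudoin, Chen, Huang, Ouyang, Tindel and Wang \cite{BCHOTW} showed that their growth can be read off from heat kernel bounds alone (see also \cite{BCCK}). For lower bounds they confine all the replicas to one ball and weigh the gain from their interaction against the Dirichlet eigenvalue of the ball. For upper bounds they use a renewal inequality. The second line concerns catalytic media, which have a long memory in time \cite{KS,GdH,GdHMsep,GdHMvoter,Konig}. Here the growth rates are understood for small and for large diffusion constants, but the range of parameters in which intermittency occurs has only been conjectured. We determine this range for the original catalytic model, by carrying the confinement and renewal arguments over to a medium with memory.

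We first describe the medium (details are in Section \ref{sec:prelim}). Let $\Delta f(x)=\sum_{y\sim x}(f(y)-f(x))$ be the Laplacian on $\Z^d$, and fix $\nu,\gamma,\rho>0$. At time $0$ each site carries an independent Poisson number of catalysts with mean $\nu$. The catalysts then move as independent random walks with generator $\rho\Delta$, and $\xi(t,x)$ is their number at site $x$ at time $t$. For $\kappa\ge0$ the reactant $u$ is the Feynman--Kac solution of
\begin{equation}\label{eq:pam}
\partial_t u(t,x)=\kappa\Delta u(t,x)+\gamma\,\xi(t,x)\,u(t,x),\qquad u(0,\cdot)=1 .
\end{equation}
Its Lyapunov exponents are
\begin{equation}\label{eq:lyap}
\lambda_p(\kappa)=\lim_{t\to\infty}\frac1{pt}\ln\bE\big[u(t,0)^p\big],\qquad p=1,2,\dots,
\end{equation}
and for $p\ge2$ the model is called \emph{$p$-intermittent} if $\lambda_p(\kappa)>\lambda_{p-1}(\kappa)$.

Following Kesten and Sidoravicius \cite{KS}, G\"artner and den Hollander \cite{GdH} showed that $\lambda_p$ is finite exactly when
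\begin{equation}\label{eq:finite}
d\ge3\qquad\text{and}\qquad p\gamma G<\rho,
\end{equation}
where $G$ is the Green function of $\Delta$ at the origin. Under \eqref{eq:finite} they proved $p$-intermittency for small $\kappa$. They also computed the limit of $\kappa(\lambda_p(\kappa)-\nu\gamma)$ as $\kappa\to\infty$. It is strictly increasing in $p$ when $d=3$ and does not depend on $p$ when $d\ge4$. This led them to two conjectures, restated in the survey \cite{GdHMsurvey}:
\begin{enumerate}[(C1)]
\item If $d=3$, the model is $p$-intermittent for every $\kappa\ge0$.
\item If $d\ge4$, the curves $\kappa\mapsto\lambda_p(\kappa)$ merge successively. That is, there are finite thresholds $0<\kappa_2<\kappa_3<\cdots$ such that the model is $p$-intermittent if and only if $\kappa<\kappa_p$.
\end{enumerate}
The asymptotics of \cite{GdH} leave the intermediate values of $\kappa$ untouched. For $d\ge4$ they also cannot distinguish equal exponents from exponents which differ by $o(1/\kappa)$. More is known for finitely many catalysts \cite{GH,CGM}, where the moments are governed by a Schr\"odinger operator in finitely many variables. For the Poisson system we know of no later work deciding either conjecture. Our main result decides both (it collects Theorems \ref{thm:threshold}, \ref{thm:low}, \ref{thm:upper} and \ref{thm:strict}).

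\begin{thm}\label{thm:main}
Let $p\ge2$ satisfy \eqref{eq:finite}. The function $\kappa\mapsto\lambda_p(\kappa)-\lambda_1(\kappa)$ is continuous and nonincreasing, and there is $\kappa_p\in(0,\infty]$ such that the model is $p$-intermittent if and only if $\kappa<\kappa_p$. Moreover:
\begin{enumerate}
\item If $d=3$ or $d=4$, then $\kappa_p=\infty$.
\item If $d\ge5$, then $\kappa_p<\infty$. If $p+1$ also satisfies \eqref{eq:finite}, then $\kappa_p<\kappa_{p+1}$.
\end{enumerate}
Thus {\rm(C1)} is true, while {\rm(C2)} is true for $d\ge5$ and false for $d=4$.
\end{thm}

Averaging over the catalysts makes the replicas attract each other. It also makes each replica attract its own past, an effect which is absent for white noise. The role of this self-attraction depends on the dimension.

\medskip\noindent
\textbf{(a)} \emph{Dimensions three and four.} We confine two replicas to a ball of radius $R$ as in \cite{BCHOTW}, except that $R$ is now large rather than small. The outcome is
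\begin{equation}\label{eq:balance-intro}
2(\lambda_2-\lambda_1)\ge c\,R^{2-d}-C\,D_t\,R^{-2}\qquad\text{for all large }R,
\end{equation}
where $D_t\le2\kappa$ is the diffusivity of one self-attracting replica over an arbitrary time $t$. This settles $d=3$. For $d=4$ the two terms have the same order, and if $D_t$ stayed of order $\kappa$ the cost would win for large $\kappa$. However, the self-attraction is scale invariant in dimension four. It reduces the diffusivity at every scale, and we prove that $\inf_tD_t=0$ for every $\kappa$.

\medskip\noindent
\textbf{(b)} \emph{Dimensions five and higher.} Here a replica moves freely during a positive fraction of the time, and this fraction is bounded below uniformly in $\kappa$. We deduce that for an explicit constant $\bar\kappa_p$,
\[
\sup_{t\ge0}\frac{\bE[u(t,0)^p]}{\bE[u(t,0)]^p}\le\frac{\kappa}{\kappa-\bar\kappa_p}\qquad\text{whenever }\kappa>\bar\kappa_p .
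\]
A renewal inequality further shows that $p$ bound replicas stay close to each other, uniformly as $\kappa\uparrow\kappa_p$. An extra replica then gains a fixed amount, which gives $\kappa_p<\kappa_{p+1}$.

\medskip
Besides the scheme of \cite{BCHOTW} and the moment formula of \cite{GdH}, we use several ideas from elsewhere. Our main comparison tool is a version of Ginibre's correlation inequality \cite{Ginibre} for continuous time lattice walks, proved by his method of duplicate variables. For Brownian paths, the Gaussian correlation inequality has been used in a similar spirit to bound the diffusivity of polaron path measures \cite{Sellke,BSS}. The representation of an attractive path measure by a point process of intervals, and its link with an infinite server queue, come from Mukherjee and Varadhan \cite{MV} and Betz and Polzer \cite{BP}. The uniform binding in (b) is an analogue of the fact that threshold states of Schr\"odinger operators are square integrable when $d\ge5$ \cite{KlausSimon}. Our proofs rely on the independence of the catalysts, and we do not treat the exclusion and voter catalysts of \cite{GdHMsep,GdHMvoter}.

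Section \ref{sec:prelim} contains the moment formula, the correlation inequality and the existence of $\kappa_p$. Section \ref{sec:low} treats $d\in\{3,4\}$, and Section \ref{sec:high} treats $d\ge5$.

\section{Preliminaries}\label{sec:prelim}

In this section we write the moments of $u$ in terms of interacting random walks. We then prove that these walks satisfy a correlation inequality and derive its first consequences.

\subsection{The lattice heat kernel}

The kernel of $e^{t\Delta}$ is
\begin{equation}\label{eq:fourier}
h_t(x)=\int_{[-\pi,\pi]^d}e^{-t\varphi(k)}\cos(k\cdot x)\,\frac{dk}{(2\pi)^d},\qquad \varphi(k)=2\sum_{i=1}^d(1-\cos k_i).
\end{equation}
Hence $h_t(x)\le h_t(0)$, the function $t\mapsto h_t(0)$ is decreasing, and $\|h_t\|_2^2=h_{2t}(0)$. The local central limit theorem states that
\begin{equation}\label{eq:lclt}
\lim_{t\to\infty}\ \sup_{x\in\Z^d}\Big|t^{d/2}h_t(x)-(4\pi)^{-d/2}e^{-|x|^2/4t}\Big|=0 .
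\end{equation}
In particular $h_t(0)\le C(1+t)^{-d/2}$. Therefore
\[
G=\int_0^\infty h_t(0)\,dt\qquad\text{and}\qquad G^*=\int_0^\infty t\,h_t(0)\,dt
\]
are finite for $d\ge3$ and $d\ge5$ respectively. We set
\begin{equation}\label{eq:abc}
a_p=\frac{p\gamma G}{\rho},\qquad b_p=\frac{\nu p^2\gamma^2G^*}{\rho^2(1-a_p)^2},\qquad c_p=\frac{\nu\gamma^2}{(1-a_p)^2}.
\end{equation}

\begin{assump}\label{hyp}
Throughout the article $d\ge3$, and $a_p<1$ for every moment order $p$ under consideration.
\end{assump}

\subsection{Feynman--Kac representation for the moments}

Under $\rP$, let $\bX=(X^1,\dots,X^p)$ be independent walks with generator $\kappa\Delta$ started at $0$. We write $\rE$ for the expectation over the walks and $\bE$ for the expectation over the catalysts. The solution of \eqref{eq:pam} is
\[
u(T,x)=\rE\exp\Big(\gamma\int_0^T\xi(T-s,x+X^1_s)\,ds\Big).
\]
The following objects record the successive visits of one catalyst to the replicas.

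\begin{defn}\label{def:chain}
A \emph{chain} is a list $c=((q_1,s_1),\dots,(q_n,s_n))$ with $n\ge2$, labels $q_i\in\{1,\dots,p\}$ and times $s_1<\dots<s_n$. Its \emph{span} is $[s_1,s_n]$ and its \emph{links} are the pairs of consecutive entries. A link is \emph{mixed} if its two labels differ. A chain is \emph{mixed} if it has a mixed link, and \emph{pure} otherwise. Its \emph{weight} is
\[
w_{\bX}(c)=\nu\gamma^n\prod_{i=1}^{n-1}h_{\rho(s_{i+1}-s_i)}\big(X^{q_{i+1}}_{s_{i+1}}-X^{q_i}_{s_i}\big)
\ \le\ \bar w(c):=\nu\gamma^n\prod_{i=1}^{n-1}h_{\rho(s_{i+1}-s_i)}(0).
\]
The total weight of a set of chains is the integral of $w_\bX$ with respect to $dc$, which is counting measure in $n$ and the labels and Lebesgue measure in the times.
\end{defn}

\begin{notation}
Let $I$ be a time interval. Among the chains with span in $I$, we denote by $A_I(X^q)$ the total weight of the pure chains with label $q$, and by $B_I(\bX)$ that of the mixed chains. We put
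\[
H_I=\sum_{q=1}^pA_I(X^q)+B_I(\bX),\qquad
K_t=\sum_{q\ne q'}\int_0^tds\int_0^sdr\;h_{\rho r}\big(X^{q'}_{s}-X^q_{s-r}\big).
\]
\end{notation}

\begin{lem}\label{lem:chains}
The following statements hold for arbitrary paths.
\begin{enumerate}
\item The integral of $\bar w$ over the chains with span in $[0,T]$ is at most $Tp\nu\gamma a_p/(1-a_p)$, and is asymptotic to this quantity as $T\to\infty$.
\item If $d\ge5$ and $t\in\R$, the integral of $\bar w$ over all chains with $s_1<t<s_n$ equals $b_p$.
\item We have $B_{[0,T]}\le c_pK_T$. If $d\ge5$, then also
\begin{equation}\label{eq:duhamel}
e^{B_{[0,T]}}\le1+c_pe^{b_p}\int_0^Te^{B_{[s,T]}}\,dK_s .
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Sum over the labels and integrate over the gaps $s_{i+1}-s_i$. The first entry contributes $p\nu\gamma\,ds_1$ and each link contributes a factor $a_p$, which gives (i). In (ii) the integral over $s_1$ produces the sum of the $n-1$ gaps. The total is therefore $\nu(p\gamma/\rho)^2G^*\sum_{n\ge2}(n-1)a_p^{n-2}=b_p$.

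For (iii), let $\tilde B_s$ be the total weight of the mixed chains with span in $[0,T]$ whose first mixed link ends by time $s$. Once that link is fixed, the parts of the chain before and after it each contribute a factor at most $(1-a_p)^{-1}$. Hence $d\tilde B_s\le c_p\,dK_s$, and $B_{[0,T]}=\tilde B_T\le c_pK_T$. A chain counted in $\tilde B_T-\tilde B_s$ either has its span in $[s,T]$ or straddles $s$. By (ii) we get $\tilde B_T-\tilde B_s\le B_{[s,T]}+b_p$. Now \eqref{eq:duhamel} follows from $e^{\tilde B_T}=1+\int_0^Te^{\tilde B_T-\tilde B_s}\,d\tilde B_s$.
\end{proof}

The next formula is an expanded form of the one in \cite{GdH}.

\begin{prop}\label{prop:FK}
For $x=(x_1,\dots,x_p)\in(\Z^d)^p$ we have
\[
\bE\prod_{q=1}^pu(T,x_q)=e^{p\nu\gamma T}\,\rE\exp H_{[0,T]}(x+\bX).
\]
\end{prop}

\begin{proof}
The catalysts are stationary and reversible, so we may replace $\xi(T-s,\cdot)$ by $\xi(s,\cdot)$. Fix $\bX$ and let $Y$ be a walk with generator $\rho\Delta$ started at $y$. By the exponential formula for Poisson processes, the logarithm of the expectation over the catalysts is
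\[
\nu\sum_{y\in\Z^d}\Big(E_y\exp\Big(\gamma\sum_q\int_0^T1_{\{Y_s=x_q+X^q_s\}}\,ds\Big)-1\Big).
\]
Expand the exponential, order the times, and use the Markov property of $Y$ together with $\sum_yh_{\rho s_1}(y)=1$. The term of order one is $p\nu\gamma T$. The term of order $n\ge2$ is the total weight of the chains with $n$ entries.
\end{proof}

Let $Z_p(T)=\rE\,e^{H_{[0,T]}(\bX)}$. The law of one self-attracting replica is the \emph{polymer measure}
\[
\mu_T(dX)=Z_1(T)^{-1}e^{A_{[0,T]}(X)}\,\rP(dX).
\]
Writing $\mu[F]$ for the integral of $F$ with respect to $\mu$, Proposition \ref{prop:FK} becomes
\begin{equation}\label{eq:ratio}
\frac{\bE\prod_qu(T,x_q)}{\bE[u(T,0)]^p}=\mu_T^{\otimes p}\big[e^{B_{[0,T]}(x+\bX)}\big].
\end{equation}

\subsection{A correlation inequality for lattice paths}

Fix $T$ and consider the linear functionals $\theta(\bX)=\sum_{j=1}^nk_j\cdot X^{q_j}_{s_j}$, with $k_j\in\R^d$ and $s_j\le T$. Let $\cC$ be the set of functions
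\[
F(\bX)=\int\cos\theta(\bX)\,m(d\theta),
\]
where $m$ is a finite positive measure on such functionals. Since $2\cos a\cos b=\cos(a+b)+\cos(a-b)$, the cone $\cC$ is stable under products and exponentials. By \eqref{eq:fourier} it contains $h_t(X^q_s-X^{q'}_{s'})$ for all $t\ge0$, and in particular the indicator of $\{X^q_s=X^{q'}_{s'}\}$. By Lemma \ref{lem:chains}(i) it also contains the total weight of any measurable set of chains with span in $[0,T]$.

For $H\in\cC$ we write $\langle F\rangle_H=\rE[Fe^H]/\rE[e^H]$. Let $N$ be the total number of jumps of $\bX$ in $[0,T]$.

\begin{prop}\label{prop:ginibre}
Let $H,H',F\in\cC$. Then $\langle F\rangle_{H+H'}\ge\langle F\rangle_H$. Furthermore,
\[
\langle N\rangle_{H+H'}\le\langle N\rangle_H,\qquad
\big\langle|X^q_s-X^q_{s'}|^2\big\rangle_{H+H'}\le\big\langle|X^q_s-X^q_{s'}|^2\big\rangle_H .
\]
\end{prop}

\begin{proof}
Put $F'=e^{H'}\in\cC$ and let $\bX'$ be an independent copy of $\bX$. The first claim is equivalent to
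\begin{equation}\label{eq:dup}
\rE\Big[\big(F(\bX)-F(\bX')\big)\big(F'(\bX)-F'(\bX')\big)e^{H(\bX)+H(\bX')}\Big]\ge0 .
\end{equation}
Set $\mathbf S=\bX+\bX'$ and $\mathbf D=\bX-\bX'$. For every functional $\theta$ we have
\begin{align*}
\cos\theta(\bX)+\cos\theta(\bX')&=2\cos\tfrac12\theta(\mathbf S)\,\cos\tfrac12\theta(\mathbf D),\\
\cos\theta(\bX)-\cos\theta(\bX')&=-2\sin\tfrac12\theta(\mathbf S)\,\sin\tfrac12\theta(\mathbf D).
\end{align*}
Expand the exponential in \eqref{eq:dup}. The left side becomes an absolutely convergent positive combination of terms $\rE[\Phi(\mathbf S)\Phi(\mathbf D)]$, where
\[
\Phi=\sin\tfrac12\theta_1\,\sin\tfrac12\theta_2\prod_{j=3}^{n}\cos\tfrac12\theta_j .
\]

Almost surely no two jumps of $(\bX,\bX')$ are simultaneous. Let $\mathcal G$ be generated by the times, labels and coordinate axes of these jumps. It does not reveal their signs, nor whether they belong to $\bX$ or to $\bX'$. A jump of $\bX$ with sign $\epsilon$ moves $(\mathbf S,\mathbf D)$ with signs $(\epsilon,\epsilon)$, and a jump of $\bX'$ moves it with signs $(\epsilon,-\epsilon)$. Given $\mathcal G$, these pairs of signs are therefore independent and uniform on $\{\pm1\}^2$. So $\mathbf S$ and $\mathbf D$ are conditionally independent with the same law, and
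\[
\rE[\Phi(\mathbf S)\Phi(\mathbf D)]=\rE\big[\rE[\Phi(\mathbf S)\mid\mathcal G]^2\big]\ge0 .
\]
This proves \eqref{eq:dup}.

The other two claims follow by dominated convergence. Indeed, $N$ is the limit along dyadic partitions of $\sum_{q,j}(1-1_{\{X^q_{s_{j+1}}=X^q_{s_j}\}})$, and $|x|^2=\lim_{\varepsilon\to0}2\varepsilon^{-2}\sum_i(1-\cos\varepsilon x_i)$.
\end{proof}

Taking $H=0$ in Proposition \ref{prop:ginibre} gives two bounds that we will use repeatedly:
\begin{equation}\label{eq:apriori}
\big\langle1_{\{\bX_T=0\}}\big\rangle_{H_{[0,T]}}\ge h_{\kappa T}(0)^p,\qquad
\mu_T\big[|X_s-X_{s'}|^2\big]\le2d\kappa|s-s'| .
\end{equation}

\subsection{Existence of a threshold}

We measure intermittency by
\begin{equation}\label{eq:Lambda}
\Lambda_p(\kappa):=p\big(\lambda_p(\kappa)-\lambda_1(\kappa)\big)=\lim_{T\to\infty}\frac1T\ln\mu_T^{\otimes p}\big[e^{B_{[0,T]}}\big].
\end{equation}
The existence and continuity of $\lambda_p$ and its value at $\kappa=0$ are known from \cite{GdH}. We include their short proofs.

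\begin{thm}\label{thm:threshold}
Under Assumption \ref{hyp}, the limit \eqref{eq:lyap} exists. For $p\ge2$ the function $\Lambda_p$ is continuous and nonincreasing on $[0,\infty)$, and $\Lambda_p(0)>0$. The model is $p$-intermittent if and only if
\[
\kappa<\kappa_p:=\sup\{\kappa\ge0:\Lambda_p(\kappa)>0\}.
\]
Moreover $0=\Lambda_1\le\Lambda_2\le\dots\le\Lambda_p$.
\end{thm}

\begin{proof}
\emph{Step 1: Existence of the limit.} We have $H_{[0,T+S]}\ge H_{[0,T]}+H_{[T,T+S]}$. Restricting to $\{\bX_T=0\}$ and using \eqref{eq:apriori}, we get
\[
Z_p(T+S)\ge h_{\kappa T}(0)^pZ_p(T)Z_p(S).
\]
Since $Z_p\ge1$, iteration gives $\liminf_SS^{-1}\ln Z_p(S)\ge T^{-1}\ln(h_{\kappa T}(0)^pZ_p(T))$. Taking the upper limit in $T$ shows that \eqref{eq:lyap} exists. By Lemma \ref{lem:chains}(i) it is finite, and $\lambda_p(0)=\nu\gamma/(1-a_p)$. In particular $\Lambda_p(0)>0$.

\step{Step 2: Dependence on $\kappa$.} On $[0,T]$ the law of $\bX$ has density $\kappa^Ne^{-2dp(\kappa-1)T}$ with respect to its law for $\kappa=1$. Put $H^0=\sum_qA_{[0,T]}(X^q)$. For $\kappa>0$ we obtain
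\[
\partial_\kappa\ln Z_p(T)=\frac{\langle N\rangle_{H^0+B_{[0,T]}}}{\kappa}-2dpT,\qquad
\partial_\kappa\ln Z_1(T)^p=\frac{\langle N\rangle_{H^0}}{\kappa}-2dpT .
\]
Proposition \ref{prop:ginibre} now gives
\[
-2dpT\le\partial_\kappa\ln Z_p(T)\le\partial_\kappa\ln Z_1(T)^p\le0 .
\]
Both partition functions are continuous at $\kappa=0$. We integrate in $\kappa$, divide by $T$ and let $T\to\infty$. It follows that $\lambda_p$ is Lipschitz and that $\Lambda_p$ is nonincreasing. Hence $\Lambda_p(\kappa)>0$ if and only if $\kappa<\kappa_p$.

\step{Step 3: Convexity in $p$.} By the Cauchy--Schwarz inequality the sequence $j\lambda_j$, $0\le j\le p$, is convex, and it starts from $0$. So $\lambda_j$ and $\Lambda_j$ are nondecreasing in $j$. If $\lambda_p=\lambda_{p-1}$, the largest increment $p\lambda_p-(p-1)\lambda_{p-1}$ equals the average increment $\lambda_p$. All the increments are then equal, and $\lambda_p=\lambda_1$. Thus $p$-intermittency is equivalent to $\Lambda_p>0$.
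\end{proof}

\section{Catalytic parabolic Anderson model in dimensions three and four}\label{sec:low}

In this section $\kappa>0$ is fixed. We bound $\Lambda_2$ from below in terms of the diffusivity of the polymer, and then show that this diffusivity vanishes when $d=4$.

\begin{notation}
For $t>0$ we put $D_t=\mu_t[|X_t|^2]/(dt)$. By \eqref{eq:apriori}, $0<D_t\le2\kappa$. We write $\mu_t^{\oplus n}$ for the law on $[0,nt]$ of the concatenation of $n$ independent paths with law $\mu_t$.
\end{notation}

The measure $\mu_t^{\oplus n}$ is $\rP$ tilted by $\sum_{j<n}A_{[jt,(j+1)t]}$. It is obtained from $\mu_{nt}$ by deleting chains, so Proposition \ref{prop:ginibre} compares the two measures. By lattice symmetry, $X_t$ is centered under $\mu_t$ with covariance matrix $tD_t\,\mathrm{Id}$. Since $\mu_t$ has a bounded density with respect to $\rP$, the variable $\sup_{s\le t}|X_s|$ is square integrable. Donsker's theorem therefore yields, for fixed $t$ and $n\to\infty$,
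\begin{equation}\label{eq:donsker}
\big((nt)^{-1/2}X_{nts}\big)_{s\le1}\ \Longrightarrow\ \big(\sqrt{D_t}\,W_s\big)_{s\le1}\qquad\text{under }\mu_t^{\oplus n}.
\end{equation}
Here $W$ is a standard Brownian motion in $\R^d$, and the convergence holds for the uniform norm.

\subsection{Lower bound for the second moment}

\begin{prop}\label{prop:confine}
There are constants $C_0=C_0(d)$ and $C_1=C_1(d,\nu,\gamma,\rho)>0$ with the following property. For every $t>0$ and all sufficiently large $R$ (depending on $t$ and $\kappa$),
\begin{equation}\label{eq:balance}
\Lambda_2(\kappa)\ge C_1R^{2-d}-2C_0D_tR^{-2}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: Cutting the memory.} Let $T=nt$. Since $e^{B_{[0,T]}}\in\cC$, Proposition \ref{prop:ginibre} gives
\begin{equation}\label{eq:cut}
\mu_T^{\otimes2}\big[e^{B_{[0,T]}}\big]\ge(\mu_t^{\oplus n})^{\otimes2}\big[e^{B_{[0,T]}}\big].
\end{equation}

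\step{Step 2: Cost of confinement.} Define $C_0<\infty$ by
\[
2e^{-C_0}=\inf_{|x|\le1/2}P\Big(\sup_{s\le1}|x+W_s|<1,\ |x+W_1|<\tfrac12\Big),
\]
and let $m=\lceil R^2/(tD_t)\rceil$. By \eqref{eq:donsker} and compactness of $\{|x|\le1/2\}$, for large $R$ we have
\[
\inf_{|x|\le R/2}\mu_t^{\oplus m}\Big(\sup_{s\le mt}|x+X_s|\le R,\ |x+X_{mt}|\le\tfrac R2\Big)\ge e^{-C_0}.
\]
Applying this to $\lceil n/m\rceil$ consecutive groups of $m$ blocks, we get
\begin{equation}\label{eq:cost}
\mu_t^{\oplus n}\Big(\sup_{s\le T}|X_s|\le R\Big)\ge\exp\big(-C_0(1+TD_tR^{-2})\big).
\end{equation}

\step{Step 3: Gain from confinement.} Suppose that both paths stay in the ball of radius $R$. In $B_{[0,T]}$ we keep only the chains with two entries whose gap lies in $[R^2,2R^2]$. By \eqref{eq:lclt}, for large $R$ and $T\ge2R^2$,
\[
B_{[0,T]}\ge\nu\gamma^2(T-2R^2)\int_{R^2}^{2R^2}\inf_{|x|\le2R}h_{\rho r}(x)\,dr\ge C_1(T-2R^2)R^{2-d}.
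\]
We insert this bound and \eqref{eq:cost} into \eqref{eq:cut}. Letting $n\to\infty$ in \eqref{eq:Lambda} gives \eqref{eq:balance}.
\end{proof}

\subsection{Vanishing of the diffusivity in dimension four}

\begin{prop}\label{prop:D}
If $d=4$, then $D:=\inf_{t>0}D_t=0$.
\end{prop}

\begin{proof}
\emph{Step 1: Keeping one macroscopic scale.} Fix $t>0$, let $T=nt$ with $n\ge4$, and set
\[
I_T=\nu\gamma^2\int_0^{T/3}ds\int_{2T/3}^Tds'\;h_{\rho(s'-s)}(X_{s'}-X_s).
\]
This is the total weight of a set of chains, none of which lies in a single block $[jt,(j+1)t]$. Hence $A_{[0,T]}-\sum_jA_{[jt,(j+1)t]}-I_T$ belongs to $\cC$. Proposition \ref{prop:ginibre} gives
\begin{equation}\label{eq:Dbound}
D\le D_T\le\frac{\mu_t^{\oplus n}\big[|X_T|^2e^{I_T}\big]}{4T\,\mu_t^{\oplus n}\big[e^{I_T}\big]}.
\end{equation}

\step{Step 2: The scaling limit.} For a path $\omega:[0,1]\to\R^4$ define
\[
I(\omega)=\nu\gamma^2\int_0^{1/3}ds\int_{2/3}^1ds'\;\frac{1}{(4\pi\rho(s'-s))^{2}}\exp\Big(-\frac{|\omega_{s'}-\omega_s|^2}{4\rho(s'-s)}\Big).
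\]
This functional is bounded and continuous for the uniform norm. Rescaling time in $I_T$ produces a factor $T^2$, which for $d=4$ is exactly the factor $T^{d/2}$ in \eqref{eq:lclt}. Therefore $I_T-I(T^{-1/2}X_{T\,\cdot})\to0$ as $T\to\infty$, uniformly over all paths.

Under $\mu_t^{\oplus n}$ the variables $|X_T|^2/T$ converge in law and have the same mean as their limit. They are thus uniformly integrable. By \eqref{eq:donsker}, letting $n\to\infty$ in \eqref{eq:Dbound} yields
\[
D\le\Psi(D_t),\qquad\text{where}\quad
\Psi(v)=\frac{v\,E\big[|W_1|^2e^{I(\sqrt vW)}\big]}{4\,E\big[e^{I(\sqrt vW)}\big]} .
\]
The function $\Psi$ is continuous. Choosing a sequence of times along which $D_t\to D$, we obtain $D\le\Psi(D)$.

\step{Step 3: Strict decrease of the variance.} It remains to show that $\Psi(v)<v$ for $v>0$. Expanding the exponential, we see that $e^{I(\sqrt vW)}-1$ is a nonzero positive mixture of functions
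\[
g(W)=\exp\Big(-\sum_{j=1}^m\alpha_j|W_{s_j'}-W_{s_j}|^2\Big),\qquad m\ge1,\quad\alpha_j>0,\quad 0\le s_j<s_j'\le1 .
\]
Tilting the law of $W$ by $g$ amounts to conditioning on $W_{s_j'}-W_{s_j}+\zeta_j=0$ for all $j$. Here the $\zeta_j$ are centered Gaussian vectors with covariance $(2\alpha_j)^{-1}\mathrm{Id}$, independent of each other and of $W$. Each coordinate of $W_1$ is correlated with the conditioning variables, so its conditional variance is strictly less than $1$. Thus $E[|W_1|^2g]<4E[g]$ for every such $g$, and $\Psi(v)<v$. Together with $D\le\Psi(D)$ this forces $D=0$.
\end{proof}

\subsection{Intermittency}

\begin{thm}\label{thm:low}
Let $d\in\{3,4\}$ and let $p\ge2$ satisfy Assumption \ref{hyp}. Then
\[
\lambda_1(\kappa)<\lambda_2(\kappa)<\dots<\lambda_p(\kappa)\qquad\text{for every }\kappa\ge0 .
\]
\end{thm}

\begin{proof}
By Theorem \ref{thm:threshold} it suffices to show that $\Lambda_2(\kappa)>0$ for all $\kappa>0$. If $d=3$, the right side of \eqref{eq:balance} is positive for $t=1$ and large $R$. If $d=4$, Proposition \ref{prop:D} provides $t$ with $2C_0D_t<C_1$. The right side of \eqref{eq:balance} is then positive for every $R$.
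\end{proof}

\section{Catalytic parabolic Anderson model in dimensions five and higher}\label{sec:high}

From now on $d\ge5$ and $\kappa>0$. The constants $b_p$ in \eqref{eq:abc} are then finite, and they do not depend on $\kappa$. By Lemma \ref{lem:chains}(ii), for $0\le s\le T$ we have
\begin{equation}\label{eq:straddle}
0\le H_{[0,T]}-H_{[0,s]}-H_{[s,T]}\le b_p,\qquad 1\le\frac{Z_1(T)}{Z_1(s)Z_1(T-s)}\le e^{b_1}.
\end{equation}
The case $p=1$ has two consequences. First, $\mu_T$ has density at most $e^{b_1}$ with respect to the concatenation of $\mu_s$ and $\mu_{T-s}$. Second, under $\mu_T$, the conditional law of $X_{s+\cdot}-X_s$ given the path up to time $s$ has density at most $e^{b_1}$ with respect to $\mu_{T-s}$.

\subsection{Heat kernel bounds for the polymer}

The next lemma replaces the heat kernel estimates that are available for a Markov process. We write $\pi_t$ for the law of $X_t$ under $\mu_t$.

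\begin{lem}\label{lem:free}
For every $r\ge0$ we have
\begin{equation}\label{eq:free1}
\int_0^\infty\sup_{T\ge t}\,\sup_{x\in\Z^d}\mu_T\big[h_r(X_t-x)\big]\,dt\le\frac{e^{b_1}}\kappa\int_r^\infty h_s(0)\,ds .
\end{equation}
Moreover,
\begin{equation}\label{eq:free2}
\int_0^\infty\|\pi_t\|_2\,dt\le\frac{e^{b_1}}\kappa\int_0^\infty h_{2s}(0)^{1/2}\,ds<\infty .
\end{equation}
\end{lem}

\begin{proof}
In this proof all chains have the single label $1$.

\step{Step 1: Free time.} Sample $X$ from $\mu_T$. Given $X$, let $\Xi$ be a Poisson process of chains with span in $[0,T]$ and intensity $w_X(c)\,dc$. The normalizing factor $e^{-A_{[0,T]}(X)}$ of this process cancels the density of $\mu_T$. Hence, given $\Xi$, the law of $X$ is proportional to
\[
\prod_{c\in\Xi}w_X(c)\;\rP(dX).
\]
The product depends only on the jumps of $X$ inside the union $U$ of the spans. Given $\Xi$, the jumps outside $U$ are therefore those of a free walk, and they are independent of the jumps inside $U$. Let $\tau_t$ be the Lebesgue measure of $[0,t]\setminus U$. The conditional law of $X_t$ is then the convolution of $h_{\kappa\tau_t}$ with a probability measure. Consequently
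\begin{equation}\label{eq:mix}
\mu_T\big[h_r(X_t-x)\big]\le E\,h_{r+\kappa\tau_t}(0),\qquad
\big\|\mu_T(X_t=\cdot\,)\big\|_2\le E\,h_{2\kappa\tau_t}(0)^{1/2}.
\end{equation}

\step{Step 2: Domination.} Since $w_X\le\bar w$, we can realize $\Xi$ as a subset of a Poisson process $\bar\Xi$ of chains with span in $[0,\infty)$ and intensity $\bar w(c)\,dc$. Let $\bar\tau_t\le\tau_t$ be the time in $[0,t]$ which is not covered by the spans of $\bar\Xi$. Its law depends neither on $T$ nor on $\kappa$. Because $s\mapsto h_s(0)$ decreases, \eqref{eq:mix} remains true with $\bar\tau_t$ in place of $\tau_t$.

\step{Step 3: A renewal computation.} The spans of $\bar\Xi$ start at the points of a Poisson process of some finite rate $\ell$, and their lengths are i.i.d. The half line thus splits into alternating vacant and covered periods. These are independent, the vacant periods are exponential with rate $\ell$, and the covered periods have a common mean $m$. By Lemma \ref{lem:chains}(ii), the probability that $t$ is vacant tends to $e^{-b_1}>0$. The strong law of large numbers then shows that $m<\infty$ and $1+\ell m=e^{b_1}$. Measured in vacant time, the covered periods arrive at rate $\ell$. Hence for every measurable $f\ge0$,
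\[
E\int_0^\infty f(\bar\tau_t)\,dt=(1+\ell m)\int_0^\infty f(s)\,ds=e^{b_1}\int_0^\infty f(s)\,ds .
\]
Applied to the right sides of \eqref{eq:mix}, this gives \eqref{eq:free1} and \eqref{eq:free2}. The last integral in \eqref{eq:free2} converges because $d/4>1$.
\end{proof}

\begin{remark}
The same construction gives $D_t\ge2\kappa E[\bar\tau_t]/t\ge2\kappa e^{-b_1}$ for all $t$. This should be contrasted with Proposition \ref{prop:D}.
\end{remark}

\subsection{Upper bounds on the moments}

\begin{thm}\label{thm:upper}
Let $d\ge5$, let $p\ge2$ satisfy Assumption \ref{hyp}, and set
\[
\bar\kappa_p=p(p-1)\,\frac{c_pG^*e^{2b_1}}{\rho}.
\]
For $\kappa>\bar\kappa_p$ and all $T\ge0$ we have
\[
\bE\big[u(T,0)^p\big]\le\frac{\kappa}{\kappa-\bar\kappa_p}\,\bE\big[u(T,0)\big]^p .
\]
In particular $\kappa_p\le\bar\kappa_p<\infty$.
\end{thm}

\begin{proof}
We follow Khas'minskii's argument \cite{Kh} under $\mu_T^{\otimes p}$. Let $(\mathcal F_s)$ be the filtration of $\bX$. Fix $s\le T$ and $q\ne q'$, and condition on $\mathcal F_s$ and on the whole path $X^q$. The increments of $X^{q'}$ after time $s$ then have a law bounded by $e^{b_1}\mu_{T-s}$. So the conditional expectation of the $(q,q')$ term of $K_T-K_s$ is at most
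\[
e^{b_1}\int_0^\infty dr\int_0^{T-s}\sup_x\mu_{T-s}\big[h_{\rho r}(X_t-x)\big]\,dt
\le\frac{e^{2b_1}}\kappa\int_0^\infty dr\int_{\rho r}^\infty h_v(0)\,dv=\frac{e^{2b_1}G^*}{\kappa\rho},
\]
where we used \eqref{eq:free1}. Summing over the ordered pairs, we get
\[
\mu_T^{\otimes p}\big[c_p(K_T-K_s)\mid\mathcal F_s\big]\le\bar\kappa_p/\kappa .
\]
The process $K$ is adapted, nondecreasing and absolutely continuous. Conditioning successively on $\mathcal F_{s_{n-1}},\dots,\mathcal F_{s_1},\mathcal F_0$, we find
\[
\frac1{n!}\,\mu_T^{\otimes p}\big[(c_pK_T)^n\big]=c_p^n\,\mu_T^{\otimes p}\Big[\int_{s_1<\dots<s_n<T}dK_{s_1}\cdots dK_{s_n}\Big]\le\Big(\frac{\bar\kappa_p}\kappa\Big)^n .
\]
We sum over $n$ and conclude with \eqref{eq:ratio} and Lemma \ref{lem:chains}(iii).
\end{proof}

\subsection{Strict ordering of the thresholds}

In this subsection $p\ge2$, $a_{p+1}<1$ and $\kappa\in[\kappa_p/2,\kappa_p)$, so that $\Lambda_p(\kappa)>0$. The letters $c,C$ denote positive constants which depend only on $d,\nu,\gamma,\rho,p$. It is essential that they stay bounded away from $0$ and $\infty$ as $\kappa\uparrow\kappa_p$.

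For $1\le j\le p+1$ we define a nonnegative kernel on $(\Z^d)^j$ by
\[
\cR^j_t(x,y)=\mu_t^{\otimes j}\big[e^{B_{[0,t]}(x+\bX)};\ x+\bX_t=y\big].
\]
Norms and inner products are those of $\ell^2$. Inequalities between kernels or functions are understood pointwise.

\begin{lem}\label{lem:kernel}
The kernels $\cR^j_t$ are symmetric, and for all $s,t\ge0$,
\begin{equation}\label{eq:quasi}
c\,\cR^j_s\cR^j_t\le\cR^j_{s+t}\le C\,\cR^j_s\cR^j_t,\qquad c\,e^{\Lambda_jt}\le\|\cR^j_t\|\le C\,e^{\Lambda_jt}.
\end{equation}
\end{lem}

\begin{proof}
Symmetry holds because the walks are reversible and $H_{[0,t]}$ is invariant under time reversal. The first pair of inequalities follows from \eqref{eq:straddle} and the Markov property under $\rP$.

By \eqref{eq:ratio} and H\"older's inequality, the row sums of $\cR^j_T$ are largest at $x=0$. The Schur test and \eqref{eq:apriori} therefore give
\[
h_{\kappa T}(0)^j\,\mu_T^{\otimes j}\big[e^{B_{[0,T]}}\big]\le\cR^j_T(0,0)\le\|\cR^j_T\|\le\mu_T^{\otimes j}\big[e^{B_{[0,T]}}\big].
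\]
Thus $T^{-1}\ln\|\cR^j_T\|\to\Lambda_j$. On the other hand, self-adjointness and the first pair of inequalities show that $c^n\|\cR_t^j\|^n\le\|\cR_{nt}^j\|\le C^n\|\cR_t^j\|^n$. We take $n$-th roots and let $n\to\infty$.
\end{proof}

We next construct an approximate ground state of $p$ replicas in which two of them are close with probability bounded below. We abbreviate $\cR_t=\cR^p_t$ and $\Lambda=\Lambda_p(\kappa)$.

\begin{lem}\label{lem:state}
There is $L<\infty$, independent of $\kappa$, with the following property. Put $V=\{x\in(\Z^d)^p:|x_1-x_p|\le L\}$. For every $t>0$ there are functions $0\le\psi'\le\psi$ on $(\Z^d)^p$ such that
\begin{equation}\label{eq:state}
\|\psi\|\le C,\qquad\|\psi'1_V\|\ge c,\qquad\cR_s\psi\ge c\,e^{\Lambda s}\psi'\quad\text{for }0\le s\le t .
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: Construction.} Let $\varepsilon>0$ be small. Choose $f\ge0$ with $\|f\|=1$ and $\|\cR_{1/\varepsilon}f\|\ge\frac12\|\cR_{1/\varepsilon}\|$. Define
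\[
f_s=e^{-\Lambda s}\cR_sf,\qquad\psi=\varepsilon\int_0^\infty e^{-\varepsilon s}f_s\,ds,\qquad\psi'=\varepsilon\int_t^\infty e^{-\varepsilon s}f_s\,ds .
\]
By \eqref{eq:quasi} we have $\|f_s\|\le C$ for all $s$. For $s\le1/\varepsilon$ we also have $\|f_s\|\ge c$, since $\|\cR_{1/\varepsilon}f\|\le C\|\cR_{1/\varepsilon-s}\|\,\|\cR_sf\|$. Using \eqref{eq:quasi} twice more, we get
\[
\langle f_s,f_{s'}\rangle\ge c\,\|f_{(s+s')/2}\|^2\ge c\qquad\text{for }s,s'\le1/\varepsilon .
\]
Hence
\begin{equation}\label{eq:psinorm}
c\le\|\psi\|\le C,\qquad\|\psi-\psi'\|\le C\varepsilon t .
\end{equation}
The last inequality in \eqref{eq:state} follows from $\cR_sf_r\ge c\,e^{\Lambda s}f_{s+r}$.

\step{Step 2: A renewal inequality.} Let $\mathcal P_T(x,y)=\mu_T^{\otimes p}(x+\bX_T=y)$, which is a contraction on $\ell^2$. Let also
\[
\cS_s(x,y)=\sum_{q\ne q'}\int_0^s\mu_s^{\otimes p}\Big[h_{\rho r}\big(x_{q'}+X^{q'}_s-x_q-X^q_{s-r}\big);\ x+\bX_s=y\Big]\,dr .
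\]
We apply \eqref{eq:duhamel} and cut $\mu_T$ at time $s$ by means of \eqref{eq:straddle}. This gives
\[
\cR_T\le\mathcal P_T+C\int_0^T\cS_s\cR_{T-s}\,ds .
\]
Apply both sides to $f$ and integrate against $\varepsilon e^{-(\Lambda+\varepsilon)T}dT$. We obtain
\begin{equation}\label{eq:renewal}
\|\psi\|\le\frac\varepsilon\Lambda+C\int_0^\infty\|\cS_s\psi\|\,ds .
\end{equation}

\step{Step 3: Bounds on $\cS_s$.} Let $O=\{y:|y_q-y_{q'}|>L\text{ for all }q\ne q'\}$. We claim that
\begin{equation}\label{eq:Sbounds}
\int_0^\infty\|\cS_s\|\,ds\le C,\qquad
\int_0^\infty\|\cS_s1_O\|\,ds\le C\int_0^\infty\min\Big((1+r)^{-d/4},\frac{\sqrt r}L\Big)\,dr .
\end{equation}
Fix $q,q',r$ in the definition of $\cS_s$, and condition on all the paths except $X^{q'}$. Put $\delta=X^q_s-X^q_{s-r}$ and $g=h_{\rho r}(\cdot+\delta)$. The resulting operator multiplies by $g(y_{q'}-y_q)$, convolves with $\pi_s$ in the variable $y_{q'}$, and translates the other variables. When those other variables are fixed, it is a Hilbert--Schmidt operator in $y_{q'}$. Its norm is thus at most $\|\pi_s\|_2\|g\|_2$, and
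\[
\|g\|_2=h_{2\rho r}(0)^{1/2}\le C(1+r)^{-d/4}.
\]
In the presence of $1_O$ we may replace $g$ by $g1_{\{|\cdot|>L\}}$. Since $0\le g\le1$, Chebyshev's inequality and \eqref{eq:apriori} give
\[
\mu_s\big[\|g1_{\{|\cdot|>L\}}\|_2\big]^2\le\mu_s\Big[\sum_{|z|>L}h_{\rho r}(z+\delta)\Big]\le\frac{2d(\rho+\kappa)r}{L^2}.
\]
We average over the conditioning, integrate in $r$, and use \eqref{eq:free2} for the integral in $s$. This proves \eqref{eq:Sbounds}.

\step{Step 4: Conclusion.} Since $d\ge5$, the last integral in \eqref{eq:Sbounds} tends to $0$ as $L\to\infty$. We can therefore fix $L$, independently of $\kappa$, so that \eqref{eq:renewal} gives
\[
\|\psi\|\le\frac\varepsilon\Lambda+\frac12\|\psi\|+C\|\psi1_{O^c}\| .
\]
Now take $\varepsilon$ small, depending on $\Lambda$ and $t$. By \eqref{eq:psinorm} we get $\|\psi'1_{O^c}\|\ge c$. Hence for some pair $q\ne q'$ the restriction of $\psi'$ to $\{|x_q-x_{q'}|\le L\}$ has norm at least $c$. As $\cR_s$ commutes with permutations of the labels, we may assume that this pair is $\{1,p\}$.
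\end{proof}

We can now complete the proof of Theorem \ref{thm:main}.

\begin{thm}\label{thm:strict}
Let $d\ge5$, $p\ge2$ and $a_{p+1}<1$. There is $c_*>0$ such that
\begin{equation}\label{eq:gain}
\Lambda_{p+1}(\kappa)+\Lambda_{p-1}(\kappa)-2\Lambda_p(\kappa)\ge c_*\qquad\text{for all }\kappa\in[\kappa_p/2,\kappa_p).
\end{equation}
Consequently $\kappa_p<\kappa_{p+1}$.
\end{thm}

\begin{proof}
Fix $t\ge2$ and take $\psi,\psi'$ from Lemma \ref{lem:state}. We write $B$ for $B_{[0,t]}$. Let $Q$ be the $\sigma$-finite measure on paths under which the starting point has counting measure and the increments have law $\mu_t$. Consider the probability measure
\[
\Pi(d\bX)=\mathcal Z^{-1}\,\psi(\bX_0)\,e^{B(\bX)}\,\psi(\bX_t)\,Q^{\otimes p}(d\bX),\qquad\mathcal Z=\langle\psi,\cR_t\psi\rangle .
\]
By \eqref{eq:quasi} and \eqref{eq:state} we have $c\,e^{\Lambda t}\le\mathcal Z\le Ce^{\Lambda t}$. For two paths $X,Y$ set
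\[
\cI(X,Y)=\int_0^t\int_0^th_{\rho|s-s'|}(X_s-Y_{s'})\,ds\,ds' .
\]

\step{Step 1: Two replicas interact at a positive rate.} For $s\le t-1$, let $E_s$ be the event that $\bX_s\in V$ and that no path jumps during $[s,s+1]$. We cut the time interval at $s$ and $s+1$ using \eqref{eq:straddle}, and then apply \eqref{eq:state}. Since $\kappa$ and $\Lambda$ are bounded, this yields
\[
\Pi(E_s)\ge c\,\mathcal Z^{-1}\big\langle\cR_s\psi,\,1_V\cR_{t-s-1}\psi\big\rangle\ge c\,\|\psi'1_V\|^2\ge c .
\]
On $E_s$ we have
\[
\int_s^{s+1}h_{\rho(s'-s)}(X^1_s-X^p_{s'})\,ds'\ge\min_{|z|\le L}\int_0^1h_{\rho r}(z)\,dr\ge c .
\]
Integrating in $s$ gives $\Pi[\cI(X^1,X^p)]\ge ct$.

\step{Step 2: Duplicating a replica.} Write $\bX=(\bX',Y)$ with $Y=X^p$. Extend $\Pi$ by a path $Y'$ which, given $\bX'$, is an independent copy of $Y$. By \eqref{eq:fourier}, the function $(s,x)\mapsto h_{\rho|s|}(x)$ is positive definite on $\R\times\Z^d$. So $\cI(X,Y)=\langle\phi_X,\phi_Y\rangle$ for some map $\phi$ with values in a Hilbert space, and $\|\phi_X\|^2\le2Gt/\rho$. Put $\bar\phi=\Pi[\phi_Y\mid\bX']$. The Cauchy--Schwarz inequality and Step 1 give
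\begin{equation}\label{eq:copies}
\Pi\big[\cI(Y,Y')\big]=\Pi\big[\|\bar\phi\|^2\big]\ge\frac{\Pi\big[\langle\phi_{X^1},\bar\phi\rangle\big]^2}{\Pi\big[\|\phi_{X^1}\|^2\big]}
=\frac{\Pi\big[\cI(X^1,Y)\big]^2}{\Pi\big[\|\phi_{X^1}\|^2\big]}\ge ct .
\end{equation}

\step{Step 3: A trial function for $p+1$ replicas.} For $x'\in(\Z^d)^{p-1}$ define
\[
\chi(x')=\Big(\sum_y\psi(x',y)^2\Big)^{1/2},\qquad\tilde\psi(x',y,y')=\frac{\psi(x',y)\,\psi(x',y')}{\chi(x')},
\]
with $\tilde\psi=0$ where $\chi=0$. Then $\|\chi\|=\|\tilde\psi\|=\|\psi\|\le C$. Among the chains that involve both $Y$ and $Y'$, we keep only those with two entries. This gives
\begin{equation}\label{eq:super}
B(\bX',Y,Y')\ge B(\bX',Y)+B(\bX',Y')-B(\bX')+\nu\gamma^2\cI(Y,Y').
\end{equation}
Introduce
\[
M(\bX')=\int\psi(\bX'_0,Y_0)\,e^{B(\bX',Y)}\,\psi(\bX'_t,Y_t)\,Q(dY),\qquad
M_0(\bX')=\chi(\bX'_0)\,e^{B(\bX')}\,\chi(\bX'_t).
\]
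Under $\Pi$ the law of $\bX'$ is $\mathcal Z^{-1}M\,dQ^{\otimes(p-1)}$, and $M_0>0$ wherever $M>0$. Using \eqref{eq:super} for the first inequality below, we get
\[
\langle\tilde\psi,\cR^{p+1}_t\tilde\psi\rangle\ge\mathcal Z\;\Pi\Big[\frac M{M_0}\,e^{\nu\gamma^2\cI(Y,Y')}\Big],\qquad
\langle\chi,\cR^{p-1}_t\chi\rangle\ge\mathcal Z\;\Pi\Big[\frac{M_0}M\Big].
\]
We multiply these two bounds and apply the Cauchy--Schwarz inequality, Jensen's inequality and \eqref{eq:copies}:
\[
\langle\tilde\psi,\cR^{p+1}_t\tilde\psi\rangle\,\langle\chi,\cR^{p-1}_t\chi\rangle
\ge\mathcal Z^2\,\Pi\big[e^{\nu\gamma^2\cI(Y,Y')/2}\big]^2\ge c\,e^{2\Lambda_pt}\,e^{c_*t}.
\]
Here $c_*>0$ depends neither on $t$ nor on $\kappa$. By \eqref{eq:quasi} the left side is at most $Ce^{(\Lambda_{p+1}+\Lambda_{p-1})t}$. Letting $t\to\infty$ proves \eqref{eq:gain}.

\step{Step 4: Conclusion.} Since $\Lambda_p\ge\Lambda_{p-1}\ge0$, inequality \eqref{eq:gain} implies $\Lambda_{p+1}(\kappa)\ge c_*$ on $[\kappa_p/2,\kappa_p)$. Recall that $0<\kappa_p<\infty$ by Theorems \ref{thm:threshold} and \ref{thm:upper}. By continuity, $\Lambda_{p+1}$ is positive in a neighborhood of $\kappa_p$. Hence $\kappa_{p+1}>\kappa_p$.
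\end{proof}

\end{document}
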